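\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\title[A short proof of the semi-stable MMP]{A short proof of the
semi-stable minimal model program for varieties with trivial
canonical divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ddiv}{\operatorname{div}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}
\newtheorem{say}[thm]{}
\newtheorem{step}{Step}

\begin{document}

\begin{abstract}
We give a short proof of Fujino's theorem on minimal models of dlt
pairs over a curve whose general fiber is log Calabi--Yau.
It uses only finite minimal model programs and one degree computation.
We also show that a single program, with an explicit ample
perturbation, is enough.
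\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

In this note, we simplify the proof of Fujino's semi-stable minimal
model program \cite{fujino}. Its basic case is the following.

\begin{thm}[{\cite[Theorem 1.1]{fujino}}]\label{ss}
Let $X$ be a smooth quasi-projective variety, $Y$ a smooth
quasi-projective curve, and $f:X\to Y$ a proper surjection with
connected fibers. Suppose that one fiber $f^*P$ is reduced with simple
normal crossings, and that all the other fibers are smooth with
trivial canonical bundle. Then finitely many flips and divisorial
contractions over $Y$ lead to a $\mathbb Q$-factorial terminal model
$f_m:X_m\to Y$ with $K_{X_m}\sim_Y0$. Its fiber $S=f_m^*P$ is reduced,
Gorenstein and semi divisorial log terminal, and $K_S\sim0$.
\end{thm}

It is a consequence of the main theorem of \cite{fujino}, which we
prove in full.

\begin{thm}[{\cite[Theorem 1.3]{fujino}}]\label{main}
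Let $(X,\Delta)$ be a quasi-projective $\mathbb Q$-factorial dlt pair,
$Y$ a smooth quasi-projective curve, and $f:X\to Y$ a proper
surjection with connected fibers. Suppose that $K_X+\Delta$ is
$\mathbb Q$-linearly trivial on a general fiber. Then some finite
sequence
$$
(X,\Delta)=(X_0,\Delta_0)\dashrightarrow(X_1,\Delta_1)
\dashrightarrow\cdots\dashrightarrow(X_m,\Delta_m)
$$
of flips and divisorial contractions over $Y$ ends with
$K_{X_m}+\Delta_m\sim_{\mathbb Q,Y}0$. Here $\Delta_k$ denotes the
pushforward of $\Delta$.
\end{thm}

The shortest earlier proof that we know is Birkar's
\cite[Theorem 3.4]{birkar}, specialized to a base of dimension one.
It has the same plan as Fujino's. One starts a possibly infinite
minimal model program with scaling, passes to a tail made of flips,
and takes the limit of the scaling numbers. A positive limit is
excluded by \cite[Corollary 1.4.2]{bchm}. If the limit is zero, ample
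divisors on infinitely many models are used to place $K_X+\Delta$ in
the closed movable cone. This contradicts Zariski's lemma in
\cite{fujino}. In \cite{birkar} it gives nefness on very general
curves of each divisor, which contradicts Shokurov's negativity lemma.

We use the same result of \cite{bchm}, but no infinite sequence ever
arises. If $K_X+\Delta\not\sim_{\mathbb Q,Y}0$, it has negative degree
on a component of a fiber. We fix an ample $\mathbb Q$-divisor $H$ so
small that $K_X+\Delta+H$ still has negative degree there. The program
for $K_X+\Delta+H$ is finite by \cite{bchm}, and it has to contract a
divisor. We then start afresh on the new model, whose Picard number is
smaller. Thus the limit of the scaling numbers, the movable cone, very
general curves, and the termination criterion
\cite[Theorem 2.3]{fujino} all drop out. Neither Zariski's lemma nor
Shokurov's lemma is invoked.

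Finally, in Section \ref{sec-eff}, we remove the induction as well, at
the cost of one elementary estimate. This gives an effective form of
Theorem \ref{main} (see Theorem \ref{eff}), which we have not seen in
the literature. In the situation of Theorem \ref{ss}, suppose that
$f^*P$ has $s$ components and that $A$ is an ample Cartier divisor of
degree $d$ on the fibers. Then one program for $K_X+\frac{1}{sd}A$
already produces $X_m$.

\begin{rem}[Sources]
We find the component of negative degree by the classical
connectedness argument, as in the case of a one-dimensional base in
the proof of \cite[Lemma 3.3]{birkar}. Lai \cite[\S2.2]{lai} uses the
persistence of such negativity under a small ample perturbation to
find divisors in the diminished base locus. The divisors contracted by
a program with scaling were described by Druel
\cite[Th\'eor\`eme 3.3]{druel}. The device of fixing the perturbation
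in advance comes from the proof of \cite[Corollary 1.3.3]{bchm}.
Birkar's theorem covers bases of any dimension, and \cite{birkar} and
\cite{hx} contain much more general results. We neither use nor
reprove them.
\end{rem}

\begin{notation}
The ground field is $\mathbb C$, and our terminology is that of
\cite{km}. As in the proof of \cite[Theorem 1.3]{fujino}, $\Delta$ is
a $\mathbb Q$-divisor. The morphism $f$ is projective, since it is
proper and $X$ is quasi-projective. A {\em fiber} is a divisor $f^*P$
with $P\in Y$ a closed point. A $\mathbb Q$-divisor is {\em vertical}
if it is supported in fibers. We write $L_1\sim_{\mathbb Q,Y}L_2$ if
$L_1\sim_{\mathbb Q}L_2+f^*T$ for a $\mathbb Q$-divisor $T$ on $Y$.
The relation $\sim_Y$ is the integral analogue. The pushforward of $L$
to a model $X_k$ or $X'$ is written $L_k$ or $L'$.

Suppose that $n=\dim X\geq2$. Let $A$ be an ample divisor and $E$ an
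irreducible component of a fiber. The {\em degree}
$A^{n-2}\cdot L\cdot E$ of a $\mathbb Q$-Cartier divisor $L$ on the
projective variety $E$ depends only on the class of $L$ modulo
$\sim_{\mathbb Q,Y}$. If $L$ is effective and does not contain $E$,
this degree is nonnegative, and it is positive exactly when $L$
meets $E$.
\end{notation}

\section{Easy moving lemma}\label{sec-mov}

In this section, we state the result of \cite{bchm} that we need and
put it into a convenient form.

\begin{thm}[{\cite[Corollary 1.4.2]{bchm}}]\label{bchm}
Let $X\to Y$ be a projective morphism of normal quasi-projective
varieties, with $X$ $\mathbb Q$-factorial. Let $\Gamma$ and $C$ be
effective $\mathbb Q$-divisors such that $(X,\Gamma+C)$ is klt.
Suppose that, over $Y$, the divisors $\Gamma$ and $K_X+\Gamma$ are big
and $K_X+\Gamma+C$ is nef. Then the $(K_X+\Gamma)$-minimal model
program over $Y$ with scaling of $C$ can be run, and after finitely
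many flips and divisorial contractions it reaches a model $X'$ on
which $K_{X'}+\Gamma'$ is nef over $Y$.
\end{thm}

By the definition of scaling, the extremal ray $R_k$ used on $X_k$
satisfies
\begin{equation}\label{ray}
(K_{X_k}+\Gamma_k)\cdot R_k<0<C_k\cdot R_k.
\end{equation}
Since $(X',\Gamma')$ is klt and $K_{X'}+\Gamma'$ is nef and big over
$Y$, this divisor is semi-ample over $Y$ by the base point free
theorem \cite[Theorem 3.24]{km}.

\begin{say}[Setting]\label{setting}
Let $(X,\Delta)$ be a $\mathbb Q$-factorial dlt pair, and let
$f:X\to Y$ be a projective surjection with connected fibers onto a
smooth quasi-projective curve. We suppose that
$$
K_X+\Delta\sim_{\mathbb Q}V
$$
for a vertical $\mathbb Q$-divisor $V$.

These conditions are preserved by flips and divisorial contractions of
$(X,\Delta)$ over $Y$. A flip leaves the Picard number $\rho(X/Y)$
unchanged, and a divisorial contraction lowers it by one
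(see \cite[3.36, 3.37, 3.44]{km}).
\end{say}

\begin{lem}[Easy moving lemma]\label{mov}
In the setting of {\em\ref{setting}}, let $H$ be an ample
$\mathbb Q$-divisor on $X$. Then there is a finite sequence
$\varphi:X\dashrightarrow X'$ of flips and divisorial contractions of
$(X,\Delta)$ over $Y$ with the following property. For every fiber $F$
we can write
$$
K_X+\Delta+H\sim_{\mathbb Q,Y}M+N,
$$
where $M$ is an effective $\mathbb Q$-divisor containing no component
of $F$, and $N$ is a $\mathbb Q$-divisor all of whose components are
contracted by $\varphi$.
\end{lem}

\begin{proof}
For a small rational $\varepsilon>0$, the pair
$(X,(1-\varepsilon)\Delta)$ is klt and $H+\varepsilon\Delta$ is ample.
Take general effective $\mathbb Q$-divisors
$\Theta\sim_{\mathbb Q}H+\varepsilon\Delta$ and $C\sim_{\mathbb Q}cH$,
where $c$ is a large integer, and put
$$
\Gamma=(1-\varepsilon)\Delta+\Theta\sim_{\mathbb Q}\Delta+H.
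$$
Then $(X,\Gamma+C)$ is klt and $K_X+\Gamma+C$ is ample. Both $\Gamma$
and $K_X+\Gamma\sim_{\mathbb Q}V+H$ are big over $Y$. Let $\varphi$ be
the sequence given by Theorem \ref{bchm}. By \eqref{ray},
$$
(K_{X_k}+\Delta_k)\cdot R_k<-H_k\cdot R_k<0.
$$
A flip or a divisorial contraction is determined by its extremal ray,
so every step of $\varphi$ is also a step for $(X,\Delta)$.

Since $K_{X'}+\Gamma'$ is semi-ample over $Y$, there is an effective
$M'\sim_{\mathbb Q,Y}K_{X'}+\Gamma'$ containing no component of the
fiber $F'$. Let $M$ be its strict transform on $X$. The equivalence on
$X'$ then holds on $X$ up to a combination $N$ of the divisors
contracted by $\varphi$.
\end{proof}

\section{Proofs}\label{sec-proofs}

We now prove the two theorems of Section \ref{sec1}.

\begin{proof}[Proof of {\em Theorem \ref{main}}]
We first make the usual passage to the generic fiber.

\begin{step}\label{step1}
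Since $\mathbb C$ is uncountable, there is one integer $b>0$ such that
$b(K_X+\Delta)$ is Cartier and linearly trivial on infinitely many
fibers. By upper semicontinuity, both $b(K_X+\Delta)$ and its negative
have a nonzero section on the generic fiber. That fiber is integral
and projective, so $b(K_X+\Delta)$ is trivial on it. Hence
$b(K_X+\Delta)$ is linearly equivalent to a vertical divisor.

It is therefore enough to prove the conclusion in the setting of
\ref{setting}. We use induction on $\rho(X/Y)$.
\end{step}

\begin{step}\label{step2}
For a fiber $F$, let $a_F$ be the largest of the ratios
$\mult_EV/\mult_EF$, where $E$ runs over the components of $F$. Then
$G=\sum_Fa_FF-V$ is effective and vertical, its support contains no
whole fiber, and
$$
K_X+\Delta\sim_{\mathbb Q,Y}-G.
$$
If $G=0$, there is nothing to prove. Otherwise some fiber has
components both inside and outside $\Supp G$. As it is connected,
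$n=\dim X\geq2$ and one of its components, say $E$, meets $\Supp G$
without being contained in it. Fix an ample divisor $A$ on $X$. Then
$A^{n-2}\cdot G\cdot E>0$, so we can fix a rational number $t>0$ with
$$
A^{n-2}\cdot(tA-G)\cdot E<0.
$$
\end{step}

\begin{step}\label{step3}
Apply Lemma \ref{mov} to $H=tA$ and to the fiber containing $E$. We
have $M+N\sim_{\mathbb Q,Y}tA-G$, and so
$$
A^{n-2}\cdot(M+N)\cdot E<0\leq A^{n-2}\cdot M\cdot E.
$$
Thus $N\neq0$. This means that $\varphi$ contracts a divisor, whence
$\rho(X'/Y)<\rho(X/Y)$. We follow $\varphi$ by the sequence that the
induction hypothesis provides for $(X',\Delta')$.
\end{step}
The resulting sequence has the required property.
\end{proof}

The semi-stable case follows essentially as in \cite{fujino}.

\begin{proof}[Proof of {\em Theorem \ref{ss}}]
Apply Theorem \ref{main} with $\Delta=0$. Since $f^*P$ is numerically
trivial over $Y$, each step is also a step for the dlt pair
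$(X,f^*P)$. Hence $X_m$ is $\mathbb Q$-factorial and terminal, and
$(X_m,S)$ is dlt (see \cite[3.42--3.44]{km}). The reduced boundary of
a dlt pair is semi divisorial log terminal by adjunction
\cite[Remark 1.2 (3)]{fujino-semi}, and this applies to $S$.

In Step \ref{step1} we may take $b=1$, so $K_X\sim V$ with $V$
integral and vertical. A rational function on $X_m$ with vertical
divisor comes from $Y$. Therefore $V_m\sim_{\mathbb Q,Y}0$ implies
that $V_m=f_m^*T$ for a $\mathbb Q$-divisor $T$. The fibers of $f_m$
are reduced divisors, being pushforwards of fibers of $f$, so $T$ is
integral. Thus $K_{X_m}$ is Cartier and $K_{X_m}\sim_Y0$. Terminal
singularities are Cohen--Macaulay \cite[5.10, 5.22]{km}, so $X_m$ and
its Cartier divisor $S$ are Gorenstein. Finally,
$K_S\sim(K_{X_m}+S)|_S\sim0$.
\end{proof}

\section{An effective version}\label{sec-eff}

In this section, we show that one application of Lemma \ref{mov}
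suffices. The argument replaces Steps \ref{step2} and \ref{step3}
above, so it proves Theorem \ref{main} without induction. The estimate
in it is of Izumi type and starts from the identity used in the
standard proof of Zariski's lemma. For related estimates on dual
complexes, see \cite[\S6]{bfj}.

\begin{thm}[Effective version]\label{eff}
In the setting of {\em\ref{setting}}, suppose that $n=\dim X\geq2$.
Let $A$ be an ample Cartier divisor, and let $d=A^{n-1}\cdot F$ be its
degree on the fibers. Write each of the finitely many fibers $F$ that
meet $\Supp V$ as $\sum_iF_i$, where the $F_i$ are its irreducible
components taken with their multiplicities, and let $\sum_iv_iF_i$ be
the part of $V$ supported in $F$. Choose positive integers $q$, $r$,
$s$ such that, for each of these fibers,
\begin{itemize}
\item every $qv_i$ is an integer,
\item every $rF_i$ is Cartier, and
\item there are at most $s$ components.
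\end{itemize}
Let $\varphi:X\dashrightarrow X'$ be given by Lemma {\em\ref{mov}} for
$H=tA$, where $t=1/(qrsd)$. Then $K_{X'}+\Delta'\sim_{\mathbb Q,Y}0$.
\end{thm}

\begin{proof}
A curve in the ray $R_k$ has negative intersection with $V_k$, so it
lies in $\Supp V_k$. Hence $\varphi$ contracts only vertical divisors.
Fix a fiber $F$ as in the statement, and take $M$ and $N$ as in Lemma
\ref{mov}. Then
$$
M\sim_{\mathbb Q,Y}tA+(V-N),
$$
and $V-N$ is vertical. Let $\sum_iu_iF_i$ be its part supported in
$F$. We have $u_i=v_i$ whenever $F_i$ is not contracted.

Put $c_{ij}=A^{n-2}\cdot F_i\cdot F_j$. Then $c_{ij}=c_{ji}$ and
$\sum_jc_{ij}=0$. For $i\neq j$, we have $c_{ij}\geq1/r$ if $F_i$
meets $F_j$, and $c_{ij}=0$ otherwise. The inequality
$A^{n-2}\cdot M\cdot F_i\geq0$ can therefore be written as
\begin{equation}\label{flow}
\sum_j(u_i-u_j)c_{ij}\leq tA^{n-1}\cdot F_i.
\end{equation}
Suppose that $F_\alpha$ meets $F_\beta$ and that $u_\alpha>u_\beta$.
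Add up \eqref{flow} over the set $I=\{i\mid u_i\geq u_\alpha\}$. The
terms with $j\in I$ cancel in pairs, and those with $j\notin I$ are
nonnegative. Keeping only the term $(i,j)=(\alpha,\beta)$, we obtain
$u_\alpha-u_\beta\leq rtd$. Since $F$ is connected, it follows that
$$
|u_i-u_j|\leq(s-1)rtd<\frac1q
$$
for all $i$ and $j$. If neither $F_i$ nor $F_j$ is contracted, then
$u_i-u_j=v_i-v_j$ lies in $\frac1q\mathbb Z$, and so $v_i=v_j$. Thus
the part of $V'$ supported in $F'$ is a multiple of $F'$. This holds
for each $F$, so
$K_{X'}+\Delta'\sim_{\mathbb Q}V'\sim_{\mathbb Q,Y}0$.
\end{proof}

In the situation of Theorem \ref{ss}, $X$ is smooth, the fibers are
reduced, and $V$ can be chosen integral. So we may take $q=r=1$, which
gives the value $t=1/(sd)$ stated in Section \ref{sec1}.

\end{document}
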